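\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\di}{d_I}
\newcommand{\F}{\mathbb{F}}
\begin{document}
\title{Optimal asymptotic constants for invariable generation of permutation and linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a transitive permutation group of degree $n$ is invariably generated by $n/\sqrt{2\pi\log n}+O(n/\log n)$ elements. The leading constant is optimal. The bound is new even for ordinary generation, where it proves a conjecture of Tracey. We also find the optimal constants for each prime-power degree, for abelian quotients of transitive groups, and for primitive permutation groups and irreducible linear groups.
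\end{abstract}

\section{Introduction}
The number of generators needed for a transitive or primitive permutation group is known up to a constant factor in terms of the degree. We determine these constants, both for the minimal number $d(G)$ of generators and for the following larger invariant.

\begin{Definition}
Elements $x_1,\dots,x_d$ of a finite group $G$ \emph{invariably generate} $G$ if they still generate $G$ after each is replaced by an arbitrary conjugate. The least such $d$ is denoted by $\di(G)$.
\end{Definition}

Equivalently, no maximal subgroup of $G$ contains a conjugate of every $x_i$.

\subsection{Warnings}
``Optimal'' always means optimal as the degree tends to infinity. The best constant valid in \emph{every} degree is a different quantity, which we do not determine for $\di$, and we do not compute the constants in our error terms. Our proofs depend on the classification of finite simple groups through the results that we quote.

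\subsection{History, motivation and main results}
The bound $d(G)=O(n/\sqrt{\log n})$ for transitive groups of degree $n$ was proved for nilpotent groups by Kov\'acs and Newman \cite{KN}, who also showed that its order is correct. It was extended to soluble groups by Bryant, Kov\'acs and Robinson \cite{BKR}, and to all groups by Lucchini, Menegazzo and Morigi \cite{LMM}. Tracey \cite{T18,T21} showed that the best constant valid in every degree is $\sqrt3/2=0.866\ldots$. Put
\[b:=\sqrt{2/\pi}=0.7978845\ldots.\]
In \cite[Section 1]{T18} he conjectured that the best asymptotic constant lies in $[b/2,b)$. For invariable generation, he proved in \cite{T19} that $\di(G)=O(n/\sqrt{\log n})$, with an unspecified constant. We show that the asymptotic constant for both invariants is $b/2=0.3989\ldots$.

\begin{Theorem}\label{Trans}
Let $G$ be a transitive permutation group of degree $n\ge2$. Then
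\[d(G)\le\di(G)\le \frac{n}{\sqrt{2\pi\log n}}+O\Big(\frac{n}{\log n}\Big).\]
Whenever $n$ is a power of $2$, some transitive group of degree $n$ has $d(G)=n/\sqrt{2\pi\log n}+O(n/\log n)$.
\end{Theorem}

This is the case $p=2$ of our next result.

\begin{Theorem}\label{TransP}
Let $p$ be a prime and put $c_p:=\frac1p\sqrt{\frac{6\log p}{\pi(p^2-1)}}$. If $G$ is transitive of degree $n\ge2$, and $n$ has no prime divisor smaller than $p$, then
\[\di(G)\le \frac{c_pn}{\sqrt{\log n}}+O_p\Big(\frac{n}{\log n}\Big).\]
Whenever $n$ is a power of $p$, some transitive $p$-group of degree $n$ has $d(G)=c_pn/\sqrt{\log n}+O_p(n/\log n)$.
\end{Theorem}

Lucchini, Sabatini and Spiga \cite{LSS} proved that $\log|G/G'|\le 2n/\sqrt{\log n}$ for transitive groups, settling a conjecture of Kov\'acs and Praeger \cite{KP}. They remarked that the exact constant seems hard to find. Our method gives it asymptotically.

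\begin{Theorem}\label{Ab}
If $G$ is transitive of degree $n\ge2$, then $\log|G/G'|\le n/\sqrt{2\pi\log n}+O(n/\log n)$. The leading constant is optimal.
\end{Theorem}

For primitive groups, the bound $O(\log n/\sqrt{\log\log n})$ is proved for $d$ in \cite{LMM2} and for $\di$ in \cite{T19}. Here the optimal constant is arithmetic in nature. Writing $m_p$ for the $p$-part of $m$, define
\[\theta:=\sup_{q\text{ an odd prime}}\frac{\log\,(q-1)_2}{\log q}.\]
The prime $q=65537$ shows that $1-1.4\cdot10^{-6}<\theta\le1$, so $0.797883<\theta b<0.797885$. We do not know whether $\theta=1$.

\begin{Theorem}\label{Prim}
Let $n\geq 3$. Let $G$ be a primitive permutation group of degree $n$, or an irreducible linear group on a vector space of order $n$ over a prime field. Then
\[\di(G)\le\frac{\theta b\log n}{\sqrt{\log\log n}}+O\Big(\frac{\log n}{\log\log n}\Big).\]
In both cases $\theta b$ is optimal, even with $d$ in place of $\di$.
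\end{Theorem}

\subsection{Strategy for the proofs and layout of the paper}
The earlier proofs embed $G$ in a wreath product, cut its intersection with the base group into abelian layers, and generate each layer separately. The bounds for the layers come from the width of a product of chains \cite{KN,BKR,T18}, and from Sylow subgroups for other primes \cite{LMM,T18}. We use both ideas. However, for a $2$-group the successive layers contribute $\frac12,\frac14,\frac18,\dots$ times $bn/\sqrt{\log n}$, and the total is twice the truth.

The new step is to use commutators between layers. We show that the bottom group of the wreath product enters the main term only through the abelian quotients of its subnormal subgroups. To do so we index a stabiliser chain, in the sense of Sims, by a product of chains, and apply an averaging argument. The monotonicity of this indexing is analogous to that used for Reed--Muller codes in \cite{AY}.

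Section 2 lists the known results that we need, and Section 3 contains the wreath product argument. Theorems \ref{Trans}--\ref{Ab} are proved in Section 4, and Theorem \ref{Prim} in Section 5.

\medskip
\noindent\textbf{Notation:} Groups are finite, and logarithms are to base $2$. We write $A\ll B$ for $A=O(B)$. Implied constants are absolute unless a subscript shows otherwise. References to \cite{T19} use the arXiv numbering.

\section{Preliminary results}
\subsection{Composition factors, abelian quotients and invariable generation}
\begin{Definition}
Let $X$ be a group and $p$ a prime.
\begin{enumerate}[(a)]
\item $\lambda(X)$ is the sum of the weights of the composition factors of $X$, where a factor of prime order $q$ has weight $\log q$ and a nonabelian factor has weight $2$.
\item $\alpha_p(X)$ is the maximum of $\log_p|Y/Y'|_p$ over the subnormal subgroups $Y$ of $X$.
\end{enumerate}
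\end{Definition}

Note that $\alpha_p(X)\le\lambda(X)$, that $\lambda$ is additive in extensions, and that $\alpha_p$ is subadditive.

\begin{Theorem}\label{Inv}
Let $N\unlhd X$.
\begin{enumerate}[(i)]
\item \cite[Lemma 2]{DL} We have $\di(X)\le\di(X/N)+\di(N)$.
\item \cite{KLS,GM} Every nonabelian simple group is invariably generated by two elements.
\item \cite[Theorem 3.1]{KLS} If $N$ is minimal normal, then $\di(X)\le\di(X/N)+2$, and $2$ may be replaced by $1$ if $N$ is abelian. Hence $\di(X)\le\lambda(X)$.
\item \cite[Theorem 1.5]{T19} If $Y$ is subnormal in a finite primitive linear group of dimension $r$, then $\di(Y)\le2\log r+1$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 2.10]{Pyb}}]\label{Pyb}
If $R$ is a primitive permutation group of degree $r\geq 2$, then $\lambda(R)\ll\log r$.
\end{Theorem}

In particular $\lambda(R)\le c(r-1)$ for an absolute constant $c$, and induction on orbits and blocks extends this inequality to every $R\le\Sym(r)$. Also, if $R\le GL(W)$ is irreducible over a prime field, then the theorem applied to $W\rtimes R$ gives $\lambda(R)\ll\log|W|$.

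\begin{Theorem}\label{Known}
\begin{enumerate}[(i)]
\item \cite{KP} If $R\le\Sym(r)$, then $\alpha_p(R)\le r/p$.
\item \cite{AG} If $W\neq0$ is a finite vector space and $Y\le GL(W)$ is completely reducible, then $|Y/Y'|<|W|$.
\item \cite[Lemma 7.7]{GMP} If $T\le\Sym(r)$ is nonabelian simple, then $|\Out(T)|\le3\log r$.
\end{enumerate}
\end{Theorem}

\subsection{Submodules of induced modules}
Write $d_G(M)$ for the minimal number of generators of a $G$-module $M$.

\begin{Theorem}[{\cite[Section 4]{T18}, \cite[Corollary 2.21]{T19}}]\label{Mod}
Let $M$ be a submodule of a $G$-module induced from an $e$-dimensional $\F_q$-module for a subgroup of index $s$, where $q$ is prime. Then $d_G(M)\le es/s_p$ for every prime $p\ne q$. If $s_q>1$, then also
\[d_G(M)\le\frac{ebs}{\sqrt{(q-1)\log_q s_q}}.\]
\end{Theorem}

\subsection{Products of chains}
Let $\Lambda=\{0,\dots,p-1\}^k$, ordered coordinatewise, with join $\vee$. Let $w_p(k)$ be the largest coefficient of $(1+x+\dots+x^{p-1})^k$. By \cite{BTK}, $\Lambda$ can be partitioned into $w_p(k)$ chains, in each of which consecutive members differ in just one coordinate. The local limit theorem \cite[Chapter VII]{Pet} gives
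\begin{equation}\label{width}
w_p(k)=\frac{\kappa_p b\,p^k}{\sqrt{\log p^k}}+O_p\Big(\frac{p^k}{k}\Big),\qquad\text{where }\kappa_p:=\sqrt{\frac{3\log p}{p^2-1}}.
\end{equation}
The numbers $\kappa_p$ decrease with $p$. We have $\kappa_2=1$, $\kappa_3<0.78$ and $c_p=\kappa_pb/p$.

\section{Wreath products}
Throughout this section, $R$ is a group and $S$ is transitive on a set $\Sigma$ of size $s$. The subgroup $G\le R\wr S$ is \emph{large}: it projects onto $S$, and the stabiliser in $G$ of any $\sigma\in\Sigma$ projects onto $R$ in coordinate $\sigma$. Every imprimitive transitive or irreducible group arises in this way from any of its block systems (see \cite[Section 3]{T19}). Put $K:=G\cap R^\Sigma$.

\subsection{Layers of the base group}
Take a chief series $1=N_0<N_1<\dots<N_f=R$, and put $B_i:=G\cap N_i^\Sigma$ and $M_i:=B_i/B_{i-1}$. By \cite[Lemma 3.8]{T19}, there are two possibilities.
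\begin{itemize}
\item $N_i/N_{i-1}$ is abelian, of order $q_i^{e_i}$ with $q_i$ prime. Then $M_i$ is a submodule of a module induced from $N_i/N_{i-1}$, from a subgroup of index $s$. We call $M_i$ a \emph{$q_i$-layer}.
\item $N_i/N_{i-1}$ is nonabelian. Then $M_i$ is trivial or a nonabelian chief factor of $G$.
\end{itemize}
The following is the argument behind Theorem \ref{Inv}(iii).

\begin{Lemma}\label{Layer}
There is a set $X_i\subseteq B_i$, of size at most $d_G(M_i)$ in the first case and at most $2$ in the second, with the following property. If $B_{i-1}\le H\le G$, $HB_i=G$, and $H$ contains a conjugate of each element of $X_i$, then $H=G$.
\end{Lemma}
\begin{proof}
We may factor out $B_{i-1}$ and assume that $M_i\neq1$. If $M_i$ is abelian, take module generators. Then $H\cap M_i$ is normal in $HM_i=G$, so it equals $M_i$. Otherwise take two invariable generators of a simple factor $T$ of $M_i$. Since $G=M_iH$, the group $H$ contains $M_i$-conjugates of them. So it contains $T$, and hence all conjugates of $T$.
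\end{proof}

Suppose that $H$ is maximal in $G$ and $HK=G$. If $i$ is least with $HB_i=G$, then $B_{i-1}\le H$ and $|G:H|$ divides $|M_i|$. We say that $H$ \emph{belongs to} $M_i$. By Lemma \ref{Layer}, $H$ does not contain conjugates of all elements of $X_i$. Thus the sets $X_i$, together with preimages of invariable generators of $S$, invariably generate $G$.

Moreover $|G/G'|=|S/S'|\,|K:K\cap G'|$. A $q_i$-layer contributes to the last factor a power of $q_i$ with exponent at most $d_G(M_i)$, and the other layers contribute nothing. It follows that $\di(G)-\di(S)$ and $\log|G/G'|-\log|S/S'|$ are both at most
\begin{equation}\label{Theta}
\Theta:=\lambda(R)+\sum_{N_i/N_{i-1}\text{ abelian}}d_G(M_i)\log q_i .
\end{equation}

\subsection{Stabiliser chains}
For $X\le K$, $\sigma\in\Sigma$ and $Z\subseteq\Sigma$, define
\[X(\sigma,Z):=\{x_\sigma : x\in X,\ x_\tau=1\text{ for all }\tau\in Z\}\le R,\qquad X(\sigma):=X(\sigma,\emptyset).\]
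Then $X(\sigma,Z)$ is normal in $X(\sigma)$, it decreases as $Z$ grows, and
\begin{equation}\label{comm}
[X(\sigma,Z),X(\sigma,Z')]\le X(\sigma,Z\cup Z').
\end{equation}
If $g\in G$ normalises $X$, then $X(\sigma,Z)\cong X(\sigma^g,Z^g)$. For any linear order on $\Sigma$, the group $X$ has a normal series with factors $X(\sigma,\{\tau:\tau<\sigma\})$. Since $K(\sigma)\unlhd R$, the factors for $X=K$ are subnormal in $R$. In particular,
\begin{equation}\label{crude}
\lambda(G)\le s\lambda(R)+\lambda(S),\qquad \alpha_p(G)\le s\alpha_p(R)+\alpha_p(S).
\end{equation}

We now choose a special order. Let $P$ be a Sylow $p$-subgroup of $S$, and list its orbits one after another. Each has size at least $s_p$. Let $O$ be one of them, of size $p^k$, and let $E$ be the union of the earlier ones. Fix $\omega\in O$, a series $P_\omega=P_0\lhd P_1\lhd\dots\lhd P_k=P$ with factors of order $p$, and elements $g_i\in P_i\setminus P_{i-1}$. Put $\Delta_i:=\omega^{P_i}$. For $a\in\Lambda=\{0,\dots,p-1\}^k$ define
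\[g_a:=g_1^{a_1}\cdots g_k^{a_k},\qquad \omega_a:=\omega^{g_a},\qquad Z_a:=E\cup\bigcup_{i=1}^k\bigcup_{j=1}^{a_i}\Delta_{i-1}^{g_i^{-j}}.\]
The map $a\mapsto\omega_a$ is a bijection from $\Lambda$ to $O$. Order $O$ lexicographically, with $a_k$ the most significant coordinate.

\begin{Lemma}\label{Tree}
We have $Z_{a\vee a'}=Z_a\cup Z_{a'}$, and $Z_a^{g_a}$ is the set of points preceding $\omega_a$.
\end{Lemma}
\begin{proof}
The first claim is clear, and $E$ is $P$-invariant. The points of $O$ preceding $\omega_a$ form the union of the sets
\[\Delta_{i-1}^{\,g_i^{j}g_{i+1}^{a_{i+1}}\cdots g_k^{a_k}}\qquad(1\le i\le k,\ 0\le j<a_i).\]
As $P_{i-1}\lhd P_i$, each translate of $\Delta_{i-1}$ by a power of $g_i$ is $P_{i-1}$-invariant. So $g_a^{-1}$ maps the displayed set to $\Delta_{i-1}^{g_i^{j-a_i}}$.
\end{proof}

Write $X_a:=X(\omega,Z_a)$, suppressing the dependence on $O$. These are normal subgroups of $X(\omega)$, and by Lemma \ref{Tree} and \eqref{comm},
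\begin{equation}\label{system}
X_{a'}\le X_a\ \text{ if }a\le a',\qquad [X_a,X_{a'}]\le X_{a\vee a'}.
\end{equation}
If $N_G(X)$ projects onto $S$, then Lemma \ref{Tree} also gives
\begin{equation}\label{order}
|X|=\prod_O\prod_{a}|X_a|.
\end{equation}

\subsection{An averaging argument}
Fix an orbit $O$ of size $p^k$, with $k\ge1$, and put $m:=k/p$. Call $a\in\Lambda$ \emph{balanced} if every value occurs in $a$ between $0.9m$ and $1.1m$ times. Call it \emph{sparse} if the value $1$ occurs at most $0.8m$ times. By Chebyshev's inequality, there are $O_p(p^k/k)$ unbalanced vectors, and these include all the sparse ones.

Let $K_a^*$ be the product of the groups $K_{a'}$ with $a'>a$ and the groups $[K_v,K_{v'}]$ with $v,v'$ sparse and $v\vee v'\ge a$. By \eqref{system}, $K_a^*\unlhd K_a$. Write $\ell(X)$ for the number of composition factors of $X$ of order $p$. The next lemma is the main step of the paper.

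\begin{Lemma}\label{Key}
We have
\[\sum_{a\in\Lambda}\ell(K_a/K_a^*)\le\alpha_p(R)\,w_p(k)+O_p\big(\lambda(R)p^k/k\big).\]
\end{Lemma}
\begin{proof}
Put $\delta(a):=\ell(K_a/K_a^*)$. Since $\delta(a)\le\lambda(R)$, we may assume that $m\ge10$. The group $\Sym(k)$ acts on $\Lambda$ by permuting coordinates. Let $\bar\delta(a)$ be the mean of $\delta(a^\pi)$ over $\pi\in\Sym(k)$, so that $\sum\bar\delta(a)=\sum\delta(a)$. Say that a vector has \emph{type $t$} if each nonzero value occurs in it exactly $t$ times. Let $\phi(t)$ be the mean of $\ell(K_a)$ over the vectors of type $t$. Then $0\le\phi(t)\le\lambda(R)$.

Partition $\Lambda$ into $w_p(k)$ chains as in Section 2.3, and let $z_0<z_1<\dots<z_h$ be one of them. Since $K_{z_{j+1}}\le K_{z_j}^*$, we have
\begin{equation}\label{tele}
\sum_j\delta(z_j)\le\ell(K_{z_0}/K_{z_h}^*)\le\lambda(R).
\end{equation}
The same holds for every image of the chain under $\Sym(k)$, so $\sum_j\bar\delta(z_j)\le\lambda(R)$. Call the chain \emph{good} if $z_0$ is balanced and $h\le m/10$. Only $O_p(p^k/k)$ chains are not good, so their contribution lies within the error term.

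Suppose that the chain is good. Let $D$ be the set of coordinates in which $z_0$ and $z_h$ differ, so $|D|\le h$. Let $I$ be the set of integers in $[0.3m,0.7m]$, and let $t\in I$. Each value occurs in $z_0$ at least $0.8m$ times outside $D$. So we may choose a set $U$ of coordinates, disjoint from $D$, on which $z_0$ takes each nonzero value exactly $t$ times. Writing $z|_U$ for the vector that agrees with $z$ on $U$ and is zero elsewhere, put
\[u:=z_0|_U,\qquad v':=z_0-u.\]
The vector $z_h|_{U\cup D}$ takes each nonzero value at most $t+h\le0.8m$ times. By changing some of its zero entries, we obtain a vector $v\ge z_h|_{U\cup D}$ of type $t+h$. Then $u$ has type $t$, both $v$ and $v'$ are sparse, and
\[u\le z_0,\qquad u\le v,\qquad v'\le z_0,\qquad v\vee v'\ge z_h.\]

Let $Y:=K_{z_0}\cap K_v$. This group is subnormal in $R$ and lies in $K_v\cap K_{v'}$. Hence $Y'\le[K_v,K_{v'}]\le K_{z_h}^*$. Also $K_{z_0}/Y$ is isomorphic to the normal subgroup $K_{z_0}K_v/K_v$ of $K_u/K_v$. So \eqref{tele} yields
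\[\sum_j\delta(z_j)\le\ell(Y/Y')+\ell(K_{z_0}/Y)\le\alpha_p(R)+\ell(K_u)-\ell(K_v).\]
The same argument applies after any $\pi\in\Sym(k)$ is applied to all of the vectors involved. Averaging over $\pi$, we get
\[\sum_j\bar\delta(z_j)\le\alpha_p(R)+\phi(t)-\phi(t+h).\]
Now average over $t\in I$. The sum of $\phi(t)-\phi(t+h)$ telescopes and is at most $h\lambda(R)$, while $|I|\ge m/5$. Thus
\[\sum_j\bar\delta(z_j)\le\alpha_p(R)+5h\lambda(R)/m.\]
There are at most $w_p(k)$ good chains, and their values of $h$ sum to at most $p^k$. The lemma follows.
\end{proof}

\subsection{Bounds for large subgroups}
\begin{Proposition}\label{OnePrime}
Let $p$ be a prime dividing $s$. Then $\di(G)-\di(S)$ and $\log_p|K:K\cap G'|_p$ are both at most
\[\frac{\alpha_p(R)\kappa_p\,bs}{\sqrt{\log s_p}}+O_p\Big(\frac{\lambda(R)s}{\log s_p}\Big).\]
\end{Proposition}
\begin{proof}
Put $Q_a:=1$ if $a$ is sparse, and $Q_a:=K_a^*$ otherwise. Every $P$-orbit has size at least $s_p$. So by Lemma \ref{Key}, \eqref{width} and our count of sparse vectors, $\sum_O\sum_a\ell(K_a/Q_a)$ satisfies the stated bound.

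We first treat $\di$. Choose the following elements of $G$.
\begin{enumerate}[(1)]
\item Preimages of $\di(S)$ invariable generators of $S$.
\item The sets $X_i$ of Lemma \ref{Layer}, for all layers other than the $p$-layers.
\item For one fixed $\sigma\in\Sigma$, preimages in $K$ of $\di(K(\sigma))$ invariable generators of $K(\sigma)$.
\item For each $O$ and $a$, take at most $\ell(K_a/Q_a)$ elements $y\in K_a$ whose images generate the $p$-group $K_a/Q_aO^p(K_a)$. For each such $y$, choose an element $\hat y\in K$ that is trivial on $Z_a$ and has $\omega$-coordinate $y$.
\end{enumerate}
By Theorems \ref{Inv}(iii) and \ref{Mod}, there are $O(\lambda(R)s/s_p)$ elements in (2) and (3). So it suffices to show that our elements invariably generate $G$.

Suppose that a maximal subgroup $H$ contains a conjugate of each of them, and put $L:=H\cap K$. By (1), $G=KH$. Therefore $H$ contains a $K$-conjugate of each chosen element. By (2), $H$ belongs to a $p$-layer, so $|K:L|=|G:H|$ is a power of $p$. Since $H$ normalises $L$, \eqref{order} applies to $L$, and each $|K_a:L_a|$ is a power of $p$.

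By (3), $L(\sigma)=K(\sigma)$. As $H$ is transitive on $\Sigma$, the same equality holds at every point. Thus each $L_a$ is normal in $K(\omega)$, and so $O^p(K_a)\le L_a$. A $K$-conjugate of an element $\hat y$ in (4) is still trivial on $Z_a$. So $L_a$ contains a $K(\omega)$-conjugate of $y$, and hence $y$ itself. We conclude that
\[Q_a\le L_a\quad\Longrightarrow\quad L_a=K_a.\]
In particular $L_v=K_v$ for every sparse $v$. Now let $a$ be arbitrary, and assume by downward induction that $L_{a'}=K_{a'}$ for all $a'>a$. Then \eqref{system}, applied to $L$, gives $K_a^*\le L_a$, so $L_a=K_a$. By \eqref{order} we have $L=K$. Thus $H=G$, a contradiction.

For the second bound, put $L:=K\cap G'$. By \eqref{order}, it is enough to show that $K_a^*\le L_a$ for all $a$, since $K_a/L_a$ is abelian. As $K'\le L$, we have $[K_v,K_{v'}]\le L_{v\vee v'}\le L_a$ whenever $v\vee v'\ge a$. Next let $a'>a$, and let $x\in K$ be trivial on $Z_{a'}$. Let $g,g'\in G$ be preimages of $g_a,g_{a'}$. By Lemma \ref{Tree}, $x^{g'}$ is trivial at $\omega_a$ and at all earlier points. So $z:=x^{g'g^{-1}}$ is trivial on $Z_a\cup\{\omega\}$. The element $z^{-1}x\in L$ is then trivial on $Z_a$, and has the same $\omega$-coordinate as $x$. Hence $K_{a'}\le L_a$, as required.
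\end{proof}

We now remove the dependence on $p$.

\begin{Theorem}\label{Wreath}
Let $s\ge2$, $C\ge1$ and $\mu>0$, and assume that $\lambda(R)\le C\mu$.
\begin{enumerate}[(i)]
\item If $\kappa_p\alpha_p(R)\le\mu$ for all primes $p$ dividing $s$, then
\[\di(G)\le\di(S)+\frac{\mu bs}{\sqrt{\log s}}+O_C\Big(\frac{\mu s}{\log s}\Big).\]
\item If $\kappa_p\alpha_p(R)\log p\le\mu$ for all primes $p$ dividing $s$, then the same inequality holds with $\log|G/G'|$ and $\log|S/S'|$ in place of $\di(G)$ and $\di(S)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Recall $\Theta$ from \eqref{Theta}, and note that $\sum e_i\log q_i\le\lambda(R)$. Since $\Theta\le2s\lambda(R)$, we may assume that $s$ is large in terms of $C$. Put $\tau:=C\sqrt{\log s}/b$.

Suppose that $s_p\ge\tau$ for two different primes $p$. Then Theorem \ref{Mod} gives $d_G(M_i)\le e_is/\tau$ for every abelian layer. So $\Theta\le C\mu+\mu bs/\sqrt{\log s}$, and we are done.

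Otherwise there is a prime $p$ such that $s/s_p$ divides $\operatorname{lcm}(1,\dots,\lfloor\tau\rfloor)$. By Chebyshev's estimate, $\log s_p=\log s-O_C(\sqrt{\log s})$. Hence
\begin{equation}\label{close}
\frac1{\sqrt{\log s_p}}=\frac1{\sqrt{\log s}}+O_C\Big(\frac1{\log s}\Big).
\end{equation}
By Theorem \ref{Mod}, the abelian layers other than the $p$-layers contribute at most $\lambda(R)s/s_p$ to $\Theta$, and the same is true of their contribution to $\log|K:K\cap G'|$. This lies within the error term.

If $(p-1)/\log p\ge C^2$, then the second bound in Theorem \ref{Mod} shows that the $p$-layers contribute at most $\mu bs/\sqrt{\log s_p}$ to $\Theta$. If not, then $p$ is bounded in terms of $C$, and we apply Proposition \ref{OnePrime}. In both cases \eqref{close} completes the proof.
\end{proof}

\section{The proof of Theorems \ref{Trans}, \ref{TransP} and \ref{Ab}}
We first choose blocks for which the top group is negligible.

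\begin{Lemma}\label{Blocks}
Let $G$ be transitive of degree $n$, and let $1\le x<n$. There is a block of size $r\le x$, possibly a single point, such that the group $S$ induced on its translates has $\lambda(S)\ll n\log n/x$.
\end{Lemma}
\begin{proof}
Choose a block whose size $r\le x$ is as large as possible. Let $r_1$ be the least size greater than $1$ of a block for $S$, allowing the whole set. Then $rr_1>x$. The group $S$ is a large subgroup of $R_1\wr S_1$, where $R_1$ is primitive of degree $r_1$ and $S_1$ has degree less than $n/x$. Now apply \eqref{crude}, Theorem \ref{Pyb} and the remark following it.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Trans}, \ref{TransP} and \ref{Ab}]
For the upper bounds we may assume that $n$ is large. Apply Lemma \ref{Blocks} with $x=(\log n)^2$. Then $G$ is a large subgroup of $R\wr S$, where $R$ has degree $r$ and $S$ has degree $s=n/r$, and
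\[\lambda(S)\ll n/\log n,\qquad\lambda(R)\ll r,\qquad\log s=\log n-O(\log\log n).\]
Both $\di(S)$ and $\log|S/S'|$ are at most $\lambda(S)$.

Suppose that $n$ has no prime divisor smaller than $p$. By Theorem \ref{Known}(i), we have $\kappa_q\alpha_q(R)\le\kappa_pr/p$ for every prime $q$ dividing $s$. Theorem \ref{Wreath}(i), with $\mu=\kappa_pr/p$, now gives the upper bound in Theorem \ref{TransP}.

We also have $\kappa_q(\log q)/q\le1/2$ for every prime $q$. So Theorem \ref{Wreath}(ii), with $\mu=r/2$, gives the upper bound in Theorem \ref{Ab}.

For the lower bounds we use the construction of Kov\'acs and Newman \cite{KN}. Let $n=p^{k+1}$, let $A=C_p^k$ act regularly, and identify the base group of $C_p\wr A$ with
\[\F_pA\cong\F_p[x_1,\dots,x_k]/(x_1^p,\dots,x_k^p).\]
Let $J=(x_1,\dots,x_k)$ be the augmentation ideal, and choose $j$ with $\dim J^j/J^{j+1}=w_p(k)$. The $p$-group $G=J^j\rtimes A$ is transitive of degree $n$, and it maps onto $J^j/J^{j+1}$. So both $d(G)$ and $\log_p|G/G'|$ are at least $w_p(k)$. By \eqref{width}, this number is $c_pn/\sqrt{\log n}+O_p(n/\log n)$. Finally, $c_2=1/\sqrt{2\pi}$.
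\end{proof}

\section{Irreducible linear groups and the proof of Theorem \ref{Prim}}
We need a slight sharpening of Theorem \ref{Known}(ii) at the prime $2$.

\begin{Lemma}\label{TwoPart}
Let $W$ be a finite vector space over a field of prime order $q$, and let $Y\le GL(W)$ be completely reducible. Then $|Y/Y'|_2\le|W|^\theta$.
\end{Lemma}
\begin{proof}
If $q$ is odd, we may replace $Y$ by a Sylow $2$-subgroup, which is again completely reducible. For any $q$, the kernel of $Y$ on a direct summand acts faithfully and completely reducibly on an invariant complement. So by induction we may assume that $Y$ is irreducible. Then $Y$ is a large subgroup of $R\wr S$, where $R\le GL_r(q)$ is primitive and $S$ has degree $s\ge1$. Put $w:=q^r$, so that $|W|=w^s$.

Suppose that $q=2$. By \eqref{crude} and Theorem \ref{Known}(i), it suffices to prove that $\alpha_2(R)+\frac12\le\theta r$. Theorem \ref{Known}(ii) gives $\alpha_2(R)\le r-1$, which is enough when $r\le10^5$. Every $2$-element of $GL_r(2)$ has order less than $2r$. So Theorem \ref{Inv}(iv) gives $\alpha_2(R)\le(2\log r+1)\log(2r)$, which is enough when $r>10^5$.

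Now let $q$ be odd. We claim that $(w-1)_2\le w^\theta$. If $r$ is odd, then $(w-1)_2=(q-1)_2\le q^\theta$. If $r$ is even, then $(w-1)_2\le2(\sqrt w+1)\le w^{0.95}$. This proves the claim.

Since $R$ is primitive, each of its abelian normal subgroups is cyclic, of order dividing $w-1$. By \cite[Theorem 5.4.10]{Gor}, the $2$-group $R$ therefore has a cyclic normal subgroup $Z$ of index $i$, where either $i=1$, or $i=2$ and $R$ is nonabelian with $|R/R'|=4$. In the second case $w\ge9$. So the lemma holds if $s=1$, and in all cases $i\le\log w/\log3$.

Let $s\ge2$, and put $A:=Y\cap Z^s$. The group $Y/A$ has a faithful permutation representation of degree $is$. So its abelianisation has order at most $2^{is/2}$. Choose $g\in Y$ fixing none of the $s$ blocks. An element of $C_A(g)$ is determined by one coordinate from each cycle of $g$, so
\[|A:[A,g]|=|C_A(g)|\le w^{s/2}.\]
Therefore $\log|Y/Y'|\le\frac s2(i+\log w)\le0.82\,s\log w$.
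\end{proof}

For the rest of the paper, put $\nu:=\log n$ and $U:=(\log\nu)^2$. We may assume that $n$ is large. The required upper bound is
\begin{equation}\label{goal}
\di(G)\le\frac{\theta b\nu}{\sqrt{\log\nu}}+O\Big(\frac\nu{\log\nu}\Big).
\end{equation}

\begin{Proposition}\label{Linear}
Inequality \eqref{goal} holds if $G\le GL(V)$ is irreducible over a prime field and $|V|=n$.
\end{Proposition}
\begin{proof}
Write $G$ as a large subgroup of $R_0\wr S_0$, where $R_0\le GL(W_0)$ is primitive and $S_0$ has degree $s_0\ge1$. Put $u_0:=\log|W_0|$, so that $\nu=u_0s_0$.

Suppose that $u_0>U$. The intersection of $G$ with the base group has a normal series with $s_0$ factors, each subnormal in $R_0$. By Theorem \ref{Inv}(i) and (iv),
\[\di(G)\le s_0(2\log\nu+1)+\lambda(S_0)\ll s_0\log\nu\le\nu/\log\nu.\]

So assume that $u_0\le U$, and apply Lemma \ref{Blocks} to $S_0$ with $x=U/u_0$. Let $W$ be the sum of the subspaces in the resulting block, and put $u:=\log|W|\le U$. Then $G$ is a large subgroup of $R\wr S$, where $R\le GL(W)$ is irreducible and $S$ has degree $s=\nu/u$. Moreover $\di(S)\le\lambda(S)\ll\nu/\log\nu$ and $\lambda(R)\ll u$.

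The subnormal subgroups of $R$ are completely reducible. So $\alpha_2(R)\le\theta u$ by Lemma \ref{TwoPart}. For odd $p$, Theorem \ref{Known}(ii) gives $\alpha_p(R)\le u/\log3<\theta u$. Now apply Theorem \ref{Wreath}(i) with $\mu=\theta u$, noting that $\log s=\log\nu-O(\log\log\nu)$.
\end{proof}

\begin{Lemma}\label{Nonaffine}
Let $R$ be a primitive group of degree $r$, of almost simple or simple diagonal type, and put $u:=\log r$. Then $\lambda(R/\Soc R)\ll\log u$, and $\alpha_p(R)+\frac12\le\theta u$ for every prime $p$.
\end{Lemma}
\begin{proof}
Let $T$ be a simple factor of the socle. Then $|\Out(T)|\le3u$ by Theorem \ref{Known}(iii). Subnormal subgroups of the socle are perfect, so $\alpha_p(R)\le\alpha_p(R/\Soc R)$.

Suppose that $R$ is almost simple. The first claim is then immediate. If $r\ge19$, then $\log(3u)+\frac12\le\theta u$. The simple groups of degree at most $18$ have $|\Out(T)|\le4$, and $|\Out(T)|=2$ when $r=5$. This gives the second claim for $r\le18$.

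In the diagonal case, $r=|T|^{f-1}$ with $f\ge2$. Thus $u>5.9$ and $f\le1+u/5.9$. The group $R/\Soc R$ is an extension of a subgroup of $\Out(T)$ by a subgroup of $\Sym(f)$ that is primitive or trivial. Theorem \ref{Pyb} gives the first claim. By Theorem \ref{Known}(i),
\[\alpha_p(R)+\tfrac12\le\log(3u)+\tfrac f2+\tfrac12\le\log(3u)+1+\tfrac u{11.8}\le\theta u.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Prim}]
By Proposition \ref{Linear}, it remains to prove \eqref{goal} for primitive $G$ and to construct examples. We use the O'Nan--Scott Theorem in the form given in \cite{LPS}.
\begin{enumerate}[(I)]
\item \emph{Affine type.} Here $G=V\rtimes G_0$ with $G_0$ irreducible, and $\di(G)\le\di(G_0)+1$. Apply Proposition \ref{Linear}.

\item \emph{Twisted wreath type.} Here $G$ has a minimal normal subgroup $T^s$ of order $n$, and the quotient $S$ is transitive of degree $s\le\nu$. So $\di(G)\le\di(S)+2$. Apply Theorem \ref{Trans}, noting that $\frac12<\theta$.

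\item \emph{Almost simple, simple diagonal and product action types.} Here $G$ is a large subgroup of $R\wr S$ containing $(\Soc R)^s$, where $R$ is as in Lemma \ref{Nonaffine} and $S$ has degree $s\ge1$. Also $\nu=us$, and $(\Soc R)^s$ is a product of at most two minimal normal subgroups of $G$.

If $u>U$, then Theorem \ref{Inv}(iii) and \eqref{crude} give
\[\di(G)\le4+s\lambda(R/\Soc R)+\lambda(S)\ll s\log u\le\nu/\log\nu.\]
If $u\le U$, apply Theorem \ref{Wreath}(i) with $\mu=\theta u-\frac12$. This is permitted by Lemma \ref{Nonaffine}, because $\lambda(R)\ll u\ll\mu$. Bounding $\di(S)$ by Theorem \ref{Trans}, we obtain
\[\di(G)\le\Big(\frac12+\mu\Big)\frac{bs}{\sqrt{\log s}}+O\Big(\frac{us}{\log s}\Big).\]
This gives \eqref{goal}, since $\log s=\log\nu-O(\log\log\nu)$.
\end{enumerate}

For optimality we adapt the examples of Section 4. Fix an odd prime $q$, and let $2^e=(q-1)_2$. Let $A=\langle g_1,\dots,g_k\rangle\cong C_2^k$ act regularly, with $k$ large. Identify the base group of the monomial group $C_{2^e}\wr A\le GL_{2^k}(q)$ with the ring $(\mathbb Z/2^e)A$.

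Put $x_i:=g_i-1$, so that $x_i^2=-2x_i$. The products $x_D:=\prod_{i\in D}x_i$, for $D\subseteq\{1,\dots,k\}$, form a basis of this ring. If $J:=(2,x_1,\dots,x_k)$, then $J^j$ is spanned by the elements $2^{\max\{0,j-|D|\}}x_D$. Take $j:=\lfloor k/2\rfloor$ and $G:=J^j\rtimes A$. Then $G$ maps onto $J^j/J^{j+1}$, and so
\[d(G)\ge\sum_{i=0}^{e-1}\binom k{j-i}=(e+o(1))\frac{b\,2^k}{\sqrt k}\qquad(k\to\infty).\]

We check that $G$ is irreducible. If two coordinate lines afforded the same character of $J^j$, then some $1\ne h\in A$ would fix every element of $J^j$. But we can choose $D$ of size $j$ with $h\notin\langle g_i:i\in D\rangle$, and then $x_Dh\ne x_D$. So the coordinate lines are pairwise nonisomorphic $J^j$-modules. As $A$ permutes them transitively, $G$ is irreducible on $V=\F_q^{2^k}$.

The group $V\rtimes G$ is therefore primitive of degree $n=q^{2^k}$, and
\[d(V\rtimes G)\ge d(G)\ge\Big(\frac e{\log q}+o(1)\Big)\frac{b\log n}{\sqrt{\log\log n}}.\]
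Taking the supremum over $q$ completes the proof.
\end{proof}

\end{document}
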